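# Linear Logic with Distributive Additives Is TOWER-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative-additive linear logic is PSPACE-complete, and Kanovich showed that it stays so with one literal or none. We determine what happens when the additives distribute, as intersection and union do. The resulting systems include the relevance logic RW and the distributive full Lambek calculus, and have long been known to be decidable. We prove that they are not elementary:

- (a) They are TOWER-complete, with or without exchange and weakening.
- (b) With exchange, Horn sequents in which $\&$ does not even occur are already TOWER-hard.
- (c) One literal suffices for the lower bound, and in the classical linear case the unit alone suffices.

## 1 Introduction and Summary

The fragments of Girard's linear logic [Gir] correspond closely to complexity classes. The multiplicative fragment is NP-complete [K1], the multiplicative-additive fragment MALL is PSPACE-complete, and the full propositional system is undecidable [LMSS]. The multiplicative-exponential fragment was recently shown decidable [BLS]. Kanovich [K2], extending [LW], proved that the three hardness results survive when formulas are built from one literal or one constant.

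This paper finds the complexity class that corresponds to the distributive law
$$A\,\&\,(B\oplus C)\ \vdash\ (A\,\&\,B)\oplus(A\,\&\,C).\tag{D}$$
Linear logic lacks this law, although it holds whenever formulas denote sets of resources and the additives denote intersection and union. Exponential-free logics with (D) have been studied in three traditions.

1. *Relevance logic.* The contraction-free logic RW is the constant-free part of MALL with (D), and RWK is its version with weakening. Giambrone [Gia] proved the positive part of RW decidable in 1985, and Brady [Br] the whole of RW in 1990.
2. *The Lambek calculus.* The distributive full Lambek calculus describes the equational theory of distributive residuated lattices. It is decidable and has the finite model property [Ko, GJ].
3. *Bunched implications.* The logic BI [OP] adds an intuitionistic implication to the commutative calculus. It was recently proved undecidable [GJKR].

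The known decision procedures search through deeply nested sequents and give no elementary bound. The best lower bound we know of is PSPACE-hardness, which follows from the disjunction property [HT]. We close this gap.

| algebras (see Section 2) | without weakening | with weakening (integral) |
|---|---|---|
| arbitrary | $\mathbf{DFL}$ | $\mathbf{DFL_w}$ |
| commutative | $\mathbf{DFL_e}$ | $\mathbf{DFL_{ew}}$ |
| classical | $\mathbf{DMALL}$ | $\mathbf{DMALL_w}$ |

*Table 1. Six distributive logics. RW and RWK are the constant-free parts of the last row.*

Put $n_0=1$ and $n_{k+1}=2^{n_k}$. TOWER is the class of problems decidable in time $n_{e(s)}$, where $s$ is the input size and $e$ is an elementary function. Hardness is under elementary reductions [Sch].

**Theorem 1.1.** *The six logics of Table 1, RW and RWK are TOWER-complete. More generally, every set of sequents over $\otimes,\multimap,\&,\oplus$ that lies between $\mathbf{DFL}$ and $\mathbf{DMALL_w}$ is TOWER-hard, even when restricted to one literal.*

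**Theorem 1.2.** *The four logics of Table 1 with exchange are TOWER-complete already for sequents*
$$W,\Delta\vdash z\otimes\top,$$
*where $z$ is a literal, $\Delta$ consists of implications $X\multimap Y$ and $X\multimap(Y_1\oplus Y_2)$, and $W,X,Y,Y_1,Y_2$ are tensor products of literals.*

**Theorem 1.3.** *$\mathbf{DMALL}$ is TOWER-complete already for sequents built from $\bot$ alone, and for sequents built from $1$ alone, by multiplicative and additive connectives.*

It also follows that entailment in BI without its intuitionistic implication is TOWER-complete.

The lower bounds are the new part. The upper bound is essentially implicit in the known procedures, and we give a short uniform proof of it. Our encoding needs $\otimes$ and full associativity, so it does not cover the logic TW or the positive part of RW without fusion.

The idea is as follows. In linear logic, a rule $X\vdash Y_1\oplus Y_2$ consumes $X$ and lets an adversary pick the outcome. Under (D) it yields $X\vdash(X\&Y_1)\oplus(X\&Y_2)$, so we may use the outcome for a while and then take $X$ back. (That (D) has consequences without $\&$ was observed in [KKS].)

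Now place five resources on a circle, and let any two adjacent ones be traded for an outcome. Two disjoint pairs can be traded at once, so we can go round forever, always taking back the older trade. The adversary need not repeat an outcome after a full turn, and can instead be forced to count. Each outcome may contain five new resources. This nests the counters, and each level gains one exponential.

Nested counters are due to Stockmeyer [St]. Rebracketing as a source of new worlds also drives the undecidability proofs in [KNSS, GJKR], which use an additive negation that is absent here. Cycles that are locally but not globally consistent are familiar from contextuality [AB].

The paper is arranged as follows.

- (a) Section 2 reduces the theorems to a problem about acyclic theories.
- (b) Section 3 studies the circle of five resources.
- (c) Section 4 encodes a tiling problem and proves the encoding fair.
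- (d) Section 5 proves the deferred lemmas.

## 2 Acyclic Theories

**Definition 2.1.** An *algebra* is a bounded distributive lattice $(A,\wedge,\vee,0,\top)$ with a monoid structure $(\cdot,1)$ that has residuals on both sides. We write $b\multimap c$ for the greatest $a$ with $ab\le c$.

The algebra is *integral* if $1=\top$. It is *classical* if it is commutative and has an element $\bot$ such that $\neg a=a\multimap\bot$ is an involution. The connectives $\otimes,\&,\oplus$ denote $\cdot,\wedge,\vee$. A sequent $A_1,\dots,A_n\vdash B$ holds if $A_1\cdots A_n\le B$.

Each logic of Table 1 consists of the sequents that hold in all algebras of its class. This is their standard semantics [GJKO, GJ], and the constants are conservative over RW and RWK [RPMB].

**Lemma 2.1 (Small models).** *A sequent of size $s$ that fails in an algebra of one of the six classes fails in an algebra of that class with at most $n_{O(s)}$ elements.*

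**Definition 2.2.** A *simple product* is a nonempty tensor product of literals. Fix a literal $z$. An *axiom* is a sequent
$$X\vdash z\oplus Y_1\oplus\dots\oplus Y_m\qquad(m\ge0),$$
where the $Y_i$ are simple products. The formula $X$ is a literal $p$, or has the form $p\otimes X'$ with $X'$ built from literals by $\otimes$ and $\&$.

We abbreviate $X\vdash z\oplus Y$ by $X\Rightarrow Y$. To *forbid* $X$ is to adopt the axiom $X\vdash z$.

A *theory* is a finite set of axioms. It is *Horn* if $\&$ does not occur in it. It is *acyclic* if the literals can be ranked so that, in each axiom, every literal on the left has a higher rank than every literal on the right.

**Definition 2.3.** Let $\Phi$ be a theory and $W$ a simple product. A *model* of $(\Phi,W)$ is a valuation in an integral algebra under which $\Phi$ holds and $W\not\le z$. It is *sharp* if the algebra is finite and commutative, $z=0$, and $pp=0$ for every literal $p$.

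**Lemma 2.2 (One literal).** *From $(\Phi,W)$ with $\Phi$ acyclic, one can compute in elementary time a sequent $S(p)$, built by $\otimes,\multimap,\&,\oplus$ from formulas $p^m\multimap p^n$ with $m,n\ge1$, such that:*

- *(a) if $(\Phi,W)$ has no model, then $S(p)$ belongs to $\mathbf{DFL}$;*
- *(b) if it has a sharp model, then $S(p)$ is not in $\mathbf{DMALL_w}$ and $S(\bot)$ is not in $\mathbf{DMALL}$.*

**Lemma 2.3 (Horn sequents).** *From $(\Phi,W)$ with $\Phi$ acyclic and Horn, one can compute in elementary time a sequent of the form in Theorem 1.2 such that:*

- *(a) if $(\Phi,W)$ has no commutative model, the sequent belongs to $\mathbf{DFL_e}$;*
- *(b) if it has a sharp model, the sequent is not in $\mathbf{DMALL_w}$.*

These three lemmas are proved in Section 5.

## 3 Points and Dials

Fix a model. A *filter* is a nonempty up-set closed under $\wedge$. The product $FG$ of two filters is the filter of all elements above some $ab$ with $a\in F$ and $b\in G$. This product is associative and monotone. By integrality, $F\cup G\subseteq FG$. We identify each element with the filter it generates.

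A filter is *live* if it omits $z$. A *point* is a live prime filter. By the prime filter theorem, every live filter lies in a point. Our other use of distributivity is the standard priming lemma of relevance logic [RPMB].

**Lemma 3.1 (Priming).** *If $FHG\subseteq y$ for a point $y$, then $FxG\subseteq y$ for some point $x\supseteq H$.*

**Proof.** By Zorn's lemma, take a maximal filter $x\supseteq H$ with $FxG\subseteq y$. It is live, since $x\subseteq y$. Suppose $a\vee b\in x$ and $a,b\notin x$. By maximality, and after taking meets, there are $f\in F$, $g\in G$ and $c\in x$ with $f(c\wedge a)g\notin y$ and $f(c\wedge b)g\notin y$. But their join $f(c\wedge(a\vee b))g$ lies in $y$, which is prime. ∎

Call the elements of $\mathbb Z_5$ *tokens*, and let *slot* $j\in\mathbb Z_5$ be the set $\{2j,2j+1\}$. The slots disjoint from slot $j$ are exactly the slots $j-1$ and $j+1$.

**Lemma 3.2.** *In a commutative model, let a point $x$ contain $t_0t_1t_2t_3t_4$. Then there are points $m_0,m_1,\dots$ with $t_{2n}t_{2n+1}\in m_n$ and $m_nm_{n+1}\subseteq x$. The indices of $t$ are taken modulo $5$.*

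**Proof.** We maintain $m_nt_{2n+2}t_{2n+3}t_{2n+4}\subseteq x$. Priming gives $m_0$. Given $m_n$, priming gives a point $m_{n+1}\ni t_{2n+2}t_{2n+3}$ with $m_nm_{n+1}t_{2n+4}\subseteq x$. Since $t_{2n}t_{2n+1}\in m_n$, the invariant holds for $n+1$. ∎

The points $m_0$ and $m_5$ need not agree. We now build a structure in which the sequence counts.

**Definition 3.1.** The *dial* with period $n$ and increments $\delta_j\in\mathbb Z_n$ $(j\in\mathbb Z_5)$ is defined as follows. A partial function $\varphi$ from slots to $\mathbb Z_n$ is *coherent* if
$$\varphi(j+1)=\varphi(j)+\delta_j,\qquad \varphi(j+2)=\varphi(j)+\delta_j+\delta_{j+1},$$
each equation being required whenever both its sides are defined.

A slot is *visible* in $S\subseteq\mathbb Z_5$ if it is contained in $S$ and $|S|\le3$. A *piece* is a pair $(S,\varphi)$, where $\varphi$ is coherent and is defined exactly on the slots visible in $S$. There is just one piece with $S=\mathbb Z_5$, the *full* piece.

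Composition is multivalued. We put $(S,\varphi)\in(S_1,\varphi_1)\circ(S_2,\varphi_2)$ if $S$ is the disjoint union of $S_1$ and $S_2$, and $\varphi\cup\varphi_1\cup\varphi_2$ is a coherent function. We extend $\circ$ to sets of pieces by taking unions.

**Lemma 3.3.** *Composition is commutative and associative, with the empty piece as unit. The full piece is a composite of the five single tokens.*

**Proof.** Only associativity needs an argument. We claim that $s\in(s_1\circ s_2)\circ s_3$ if and only if $S$ is the disjoint union of $S_1,S_2,S_3$ and $\psi=\varphi\cup\varphi_1\cup\varphi_2\cup\varphi_3$ is a coherent function. This condition is symmetric in $s_1,s_2,s_3$.

Suppose there is an intermediate piece $(S_1\cup S_2,\varphi')$. If $|S_1\cup S_2|\le3$, then $\varphi_1\cup\varphi_2\subseteq\varphi'$. Otherwise $\varphi$ and $\varphi_3$ are empty. In either case $\psi$ is coherent.

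Conversely, let $\psi$ be coherent. The sets $S_1,S_2,S_3,S_1\cup S_2,S$ are pairwise nested or disjoint, and a triple contains at most two slots. So either at most two slots are visible in these sets, or the visible slots are some slot $j$ and the two slots $j\pm1$ in its complement. In both cases they lie among three consecutive slots. The function $\psi$ extends coherently to those three, and restricting the extension gives the intermediate piece. ∎

## 4 The Main Encoding

We reduce from the following tiling problem. The input is a finite set $T$, relations $H,V\subseteq T^2$, a tile $\theta_0\in T$, and a number $K$ in unary. A *solution* assigns a tile $\theta(i,j)$ to all $0\le i<n_K$ and $0\le j<n_{K+1}$ so that, wherever defined,
$$(\theta(i,j),\theta(i+1,j))\in H,\qquad(\theta(i,j),\theta(i,j+1))\in V,$$
and $\theta(n_K-1,n_{K+1}-1)=\theta_0$.

Solvability is TOWER-hard by the usual simulation of a Turing machine from a corner [BGG]. Let the machine loop on acceptance and stop on rejection. Its tiles then cover every rectangle in the first case, and no rectangle larger than the computation in the second.

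**Definition 4.1 (Registers).** There is one register of level $K+2$, the *root*. For $0\le k\le K+1$, the registers of level $k$ are:

- the *cells* $u.j$, for $u$ of level $k+1$ and $j\in\mathbb Z_5$;
- the *witnesses* $\langle u,u'\rangle$, for distinct $u,u'$ of level $k+1$.

A register of level $k$ is meant to hold a number below $n_k$. A cell $u.j$ holds the position of a bit of $u$. A witness $\langle u,u'\rangle$ holds a position at which $u$ and $u'$ differ.

**Definition 4.2 (Labels).** The root has no labels. The labels of a witness are $0$ and $1$. The labels of a cell of level $k$ are the tuples $(b,c,\lambda,\varepsilon,\theta)\in\{0,1\}^4\times T$ such that:

- if $\lambda=1$, then $\varepsilon=b\wedge c$;
- if $k=0$, then $\lambda=1$;
- if $k=K$ and $\lambda=\varepsilon=1$, then $\theta=\theta_0$.

For cell labels $\ell,\ell'$ of level $k$, with the components of $\ell'$ primed, we use two conditions.

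- **(H)** $c'=\lambda\vee(b\wedge c)$; and if $k=K$ and $\lambda=0$, then $(\theta,\theta')\in H$.
- **(V)** $b'\equiv b+c\pmod 2$; and if $k=K$ and $\varepsilon=0$, then $(\theta,\theta')\in V$.

Given a solution, the *intended label* $\ell_k(i,v)$, for $i<n_k$ and $v<n_{k+1}$, has these components:

- $b$ is bit $i$ of $v$, and $c=1$ iff all lower bits of $v$ are $1$;
- $\lambda=1$ iff $i=n_k-1$, and $\varepsilon=1$ iff $v=n_{k+1}-1$;
- $\theta=\theta(i,v)$ if $k=K$, and $\theta=\theta_0$ otherwise.

With cyclic successors, the pair $\ell_k(i,v),\ell_k(i+1,v)$ satisfies (H), and the pair $\ell_k(i,v),\ell_k(i,v+1)$ satisfies (V).

**Definition 4.3 (The theory).** Besides $z$, we use the following literals:

- $t_{u,0},\dots,t_{u,4}$ for each register $u$ of positive level;
- *handles* $l_\alpha,r_\alpha$ for each labelled register $\alpha=(u,\ell)$;
- $e_{\alpha,\beta}$ for labelled registers $\alpha,\beta$ of the same level whose registers are distinct.

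Put $C_u=t_{u,0}\cdots t_{u,4}$, which is the empty product at level $0$. For $\alpha=(u,\ell)$ put $R_\alpha=l_\alpha C_ur_\alpha$. Let $W=C_{\rm root}$, and let $\Phi$ consist of all instances of Table 2.

| | axiom | condition |
|---|---|---|
| A1 | $t_{u,2j}\,t_{u,2j+1}\Rightarrow\bigoplus_\ell R_{(u.j,\ell)}$ | |
| A2 | $r_\alpha l_\beta\Rightarrow e_{\alpha,\beta}\oplus R_{(w,0)}\oplus R_{(w,1)}$ | $\alpha=(u,\ell)$, $\beta=(u',\ell')$, $w=\langle u,u'\rangle$; at level $0$ only $e_{\alpha,\beta}$ is offered |
| A3 | forbid $e_{(u.j,\ell),(w,d)}$ if $b\ne d$; forbid $e_{(w,d),(u'.j,\ell)}$ if $b=d$ | $w=\langle u,u'\rangle$ |
| A4 | forbid $l_{(u,\ell)}\,l_{(u.j,\ell')}$ | $u$ is a cell and $\varepsilon'\ne\lambda$ |
| A5 | forbid $l_\alpha l_\beta$ and $l_\beta l_\alpha$ | $\alpha=(u.j,\ell)$, $\beta=(u.(j{+}1),\ell')$, and (H) fails |
| A6 | forbid $e_{\alpha,\beta}$ and $e_{\beta,\alpha}$ | $\alpha=(u.j.i,\ell)$, $\beta=(u.(j{+}1).i',\ell')$, and (V) fails |

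*Table 2. The axioms of $\Phi$.*

The theory is Horn and has at most doubly exponential size. It is acyclic: give $z$ rank $0$, the literals $e$ of level $k$ rank $2k+1$, and the other literals of level $k$ rank $2k+2$.

**Theorem 4.1 (Fairness).**

- *(a) If $(\Phi,W)$ has a commutative model, the tiling problem has a solution.*
- *(b) If the tiling problem has a solution, $(\Phi,W)$ has a sharp model.*

**Proof of (a).** A *core* of $u$ is a point containing $C_u$. An *instance* of $u$ with label $\ell$ is a live filter $l_\alpha xr_\alpha$, where $\alpha=(u,\ell)$ and $x$ is a core of $u$. The register is part of the data of a core, and the label and core are part of the data of an instance. By priming, a point containing $R_\alpha$ contains an instance of $\alpha$.

By induction on $k$ we give each core $x$ of a register $u$ of level $k$ a *value* $\operatorname{val}(x)<n_k$. For $k\ge1$ we also choose *digits* $x[i]\subseteq x$ for $i<n_{k-1}$. These are instances of cells of $u$, and the sequence of their labels is the *word* of $x$. At level $0$ the word is empty. An instance inherits value, digits and word from its core.

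An instance $I'$ of $u.(j+1)$ *follows* an instance $I$ of $u.j$ if $II'$ or $I'I$ is live. Two instances are *twins* if they have the same label and word.

We prove the following at each level $k$.

1. The digit $x[i]$ has value $i$. Its component $b$ is bit $i$ of $\operatorname{val}(x)$, and its component $c$ is $1$ iff all lower bits are $1$. The labels of consecutive digits satisfy (H), and their words satisfy (V) at each position.
2. An instance of a cell has $\lambda=1$ iff its value is $n_k-1$. The component $\varepsilon$ of each of its digits equals this $\lambda$.
3. Let $x,x'$ be cores of the distinct registers of $\alpha,\beta$, with equal values. Then every point $y\supseteq xr_\alpha l_\beta x'$ contains $e_{\alpha,\beta}$.
4. If $I'$ follows $I$, then their labels satisfy (H), their words satisfy (V) at each position, and $\operatorname{val}(I')\equiv\operatorname{val}(I)+1\pmod{n_k}$.

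At level $0$ all values are $0$. Here (1) is vacuous, (2) holds by the definition of labels, (3) holds by A2, and (4) holds by A5. Now let $k\ge1$.

*Item (1).* A *walk* in $x$ is an infinite sequence of instances of cells of $u$, all contained in $x$. Each step must lead either to a twin or to an instance that follows, and steps of the second kind must occur infinitely often.

By Lemma 3.2 and A1, there is a walk with steps of the second kind only. This is our only use of commutativity. Twins will be needed in Section 5.4.

List the instances reached by steps of the second kind as $J_1,J_2,\dots$. By (4) at level $k-1$, their values increase cyclically, and consecutive ones satisfy (H) on labels and (V) on words. Choose $s\ge2$ such that $J_s$ has value $0$. Put $x[i]=J_{s+i}$ and $\operatorname{val}(x)=\sum_ib_i2^i$, where $b_i$ is the bit of $x[i]$.

By (2) at level $k-1$, the instance $J_{s-1}$ has $\lambda=1$, and all digits but the last have $\lambda=0$. So (H) gives $c_0=1$ and $c_{i+1}=b_i\wedge c_i$, as required.

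*Item (2).* The claim about $\varepsilon$ follows from A4. The last digit has $\lambda=1$, so its $\varepsilon$ equals its $b\wedge c$. This is $1$ iff all bits are $1$.

*Item (3).* Priming gives a point $m\ni r_\alpha l_\beta$ with $xmx'\subseteq y$. Suppose $e_{\alpha,\beta}\notin m$. By A2, $m$ contains an instance $J$ of the witness, with some label $d$ and value $i$.

The digits $x[i]$ and $x'[i]$ have the same bit $b$. Both $x[i]\,J$ and $J\,x'[i]$ lie in $y$. By (3) at level $k-1$, the point $y$ contains both corresponding literals $e$. Axiom A3 forbids the first if $b\ne d$ and the second if $b=d$. This is a contradiction.

*Item (4).* Condition (H) follows from A5. Extend the live product of $I$ and $I'$ to a point $y$. For each $i$, the point $y$ contains the product of their $i$-th digits, which have equal values. Item (3) at level $k-1$ and A6 now give (V). Together with (1), this says that the second value is the successor of the first.

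Finally, since $W\not\le z$, the root has a core $x$. Let $\theta(i,j)$ be the tile in the label of the $i$-th digit of $x[j]$. By (2), this label has $\lambda=1$ iff $i=n_K-1$, and $\varepsilon=1$ iff $j=n_{K+1}-1$. By (1) and the definition of labels, $\theta$ is a solution. ∎

**Proof of (b).** For each register $u$ of level $k\ge1$ and each $v<n_k$, take a dial $D_{u,v}$ of period $n_{k-1}$ with all increments $1$. The *marks* are the literals $e_{\alpha,\beta}$ and the pairs $(l_\alpha,v)$ and $(r_\alpha,v)$, where $\alpha$ has level $k$ and $v<n_k$.

A *state* consists of a piece of each dial and a set of marks. We name a state by its nonempty components. States are composed componentwise, using disjoint union for marks. By Lemma 3.3, this composition is commutative and associative, with the empty state as unit.

For $\alpha=(u,\ell)$, let $[\alpha,v]$ consist of the marks $(l_\alpha,v),(r_\alpha,v)$ and, at positive levels, the full piece of $D_{u,v}$. The *initial state* is the full piece of $D_{{\rm root},0}$. There are three kinds of rules $L\to L'$.

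- **R0.** Any state rewrites to the empty state.
- **R1.** For $u$ of level $k$, the piece $(\{2j,2j+1\},\,j\mapsto i)$ of $D_{u,v}$ rewrites to $[(u.j,\ell_{k-1}(i,v)),\,i]$.
- **R2.** Let $\alpha,\beta$ be as in A2. The state $\{(r_\alpha,v),(l_\beta,v')\}$ rewrites to $\{e_{\alpha,\beta}\}$ if $v=v'$. Otherwise it rewrites to $[(\langle u,u'\rangle,d),\,i]$, where $i$ is the least position at which $v$ and $v'$ differ, and $d$ is bit $i$ of $v$.

We write $s\to s'$ if $s\in L\circ y$ and $s'\in L'\circ y$ for some rule and some state $y$. A *run* is a sequence of such steps from the initial state. Let $\Omega$ be the finite set of states reached by runs. By R0, if $s\in\Omega$ and $s\in s_1\circ s_2$, then $s_1,s_2\in\Omega$.

A rule with right side $[\alpha,v]$ *creates* the register of $\alpha$, with that label and the value $v$. The root is created at the start.

*Step 1: a run creates each register at most once.* Creating $u.j$ consumes token $2j$ of $u$. Applying R2 to $u,u'$ consumes the right handle of $u$. These are supplied only by the creation of $u$, so the claim follows by downward induction on levels.

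For the same reason, if the left side of R1 or R2 is present at the end of a run, no component of its right side has been supplied yet. Right sides consist of full pieces and marks. Hence:

$(*)$ $L'\circ y$ has at most one element, and it has exactly one if $L\circ y$ meets $\Omega$.

*Step 2: nothing forbidden appears in a run.* Write $v(u)$ for the value with which $u$ is created. After its creation, the dial $D_{u,v(u)}$ only loses pieces, so its full piece is a composite of the lost pieces and a remainder. If both $u.j$ and $u.(j+1)$ are created, Lemma 3.3 shows that their two slot pieces have a composite. Coherence then gives
$$v(u.(j+1))\equiv v(u.j)+1 .$$

Moreover:

- a cell $u.j$ of level $k$ has the intended label $\ell_k(v(u.j),v(u))$;
- a mark $e_{\alpha,\beta}$ appears only for registers with equal values;
- if $\langle u,u'\rangle$ has value $i$ and label $d$, then bit $i$ of $v(u)$ is $d$ and bit $i$ of $v(u')$ is $1-d$.

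Hence no run produces a pair of handles forbidden by A4 or A5, or a mark forbidden by A3 or A6.

*Step 3: steps lift.* Let $s\in\Omega$, $s\in s_1\circ s_2$ and $s_1\to s_1'$. We claim that the same rule gives $s\to s'$ for some $s'\in s_1'\circ s_2$.

Write $s_1\in L\circ y$ and $s_1'\in L'\circ y$. By associativity, $s\in L\circ y'$ for some $y'\in y\circ s_2$. By $(*)$ we have $L'\circ y'=\{s'\}$ and $L'\circ y=\{s_1'\}$. Therefore $s'\in L'\circ y\circ s_2=s_1'\circ s_2$.

*Step 4: the algebra.* For a set $P$ of states, let ${\uparrow}P$ be the set of $s\in\Omega$ that reach $P$ in zero or more steps. The sets with $P={\uparrow}P$ are closed under union and intersection, so they form a finite distributive lattice. Define $PQ={\uparrow}(P\circ Q)$. Step 3 and R0 give, for all sets $P,Q$ of states,
$$({\uparrow}P)({\uparrow}Q)={\uparrow}(P\circ Q).\tag{1}$$
So the product is commutative and associative. Its unit is ${\uparrow}\{\text{empty state}\}=\Omega$. It preserves unions and is therefore residuated. We have obtained a finite commutative integral algebra.

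An *atom* of $t_{u,a}$ is the single token $a$ of some dial $D_{u,v}$. An atom of a handle or of a literal $e$ is a single corresponding mark. Interpret $z$ by $\emptyset$, and every other literal by ${\uparrow}$ of its set of atoms. By (1), a product of literals denotes ${\uparrow}$ of the composites of their atoms.

Step 1 gives $pp=0$ for every literal $p$. Step 2 shows that all forbidden products denote $0$. If a composite of atoms for the left side of A1 or A2 lies in $\Omega$, then it is the left side of a rule R1 or R2. (For A1, Step 1 ensures that both tokens come from the same dial.) The right side of that rule is a composite of atoms for one of the disjuncts. Thus A1 and A2 hold. Finally, the initial state belongs to $W$. ∎

The next lemma removes commutativity, at the price of using $\&$. It is proved in Section 5.4.

**Lemma 4.1 (Without exchange).** *From an input of the tiling problem one can compute in elementary time an acyclic theory $\Phi'$ and a simple product $W'$ with these properties. If $(\Phi',W')$ has any model, there is a solution. If there is a solution, $(\Phi',W')$ has a sharp model.*

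**Corollary 4.1.** *Theorems 1.1, 1.2 and 1.3 hold.*

**Proof.** For the upper bounds, test all algebras up to the size given by Lemma 2.1.

Lemmas 4.1 and 2.2 turn an input of the tiling problem into a sequent $S(p)$. It lies in $\mathbf{DFL}$ if there is no solution, and lies outside $\mathbf{DMALL_w}$ otherwise. Since TOWER is closed under complement, this proves Theorem 1.1. Theorem 4.1 and Lemma 2.3 prove Theorem 1.2 in the same way.

The sequent $S(\bot)$ lies in $\mathbf{DMALL}$ iff there is no solution. To pass from $\bot$ to $1$ we use contraposition, as in [K2]: the formula $\bot^m\multimap\bot^n$ is equivalent to $1^{[n]}\multimap1^{[m]}$, where $1^{[n]}$ is the par of $n$ copies of $1$. This proves Theorem 1.3. ∎

**Remark.** Every finite distributive lattice is a Heyting algebra. By Lemma 2.1, BI is therefore conservative over $\mathbf{DFL_e}$. This gives the claim about BI in Section 1.

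## 5 Proofs of the Technical Lemmas

### 5.1 Lemma 2.1

Let $F\vdash F'$ fail in $A$. In the classical case, first express the formulas by $\neg,\otimes,\&,\oplus,1,\top$. Write $[\phi]$ for the value of a subformula and $|\phi|\ge1$ for its size. Let $m=\max(|F|,|F'|)$ and $M=2m+1$.

Define sublattices $E_0,\dots,E_M$ of $A$ as follows.

- $E_0=\{0,1\}$.
- $E_1$ is generated by $0,1,\top$ and all $[\phi]$, together with their negations in the classical case.
- For $k\ge2$, $E_k$ is generated by the products in $E_iE_j$ with $i,j\ge1$ and $i+j=k$.

These lattices increase with $k$, and $E_iE_j\subseteq E_{i+j}$. In the classical case we keep this definition for $k\le m$ only, and put $E_k=\neg E_{M-k}$ for $k>m$. In all cases $E_1\subseteq E_k$ for $0<k<M$.

Let $B$ be the distributive lattice of sequences $b_0\le\dots\le b_M$ with $b_k\in E_k$. A distributive lattice with $g$ generators has at most $2^{2^g}$ elements, so $|B|\le n_{O(m)}$. Define
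$$(bc)_k=\text{the least element of }E_k\text{ above }\bigvee_{i+j=k}b_ic_j .$$
The rounding matters only in the classical case with $k>m$. There the lattices contain $\top$ and decrease with $k$, so $bc$ is well defined and belongs to $B$.

*Nonclassical case.* The product is a convolution with unit $(1,\dots,1)$. It preserves joins, so $B$ is an algebra. It is commutative or integral whenever $A$ is.

*Classical case.* The map $(\neg b)_k=\neg b_{M-k}$ is an order-reversing involution of $B$. Write $\langle b,c,\dots\rangle$ if $b_ic_j\cdots\le\bot$ whenever the indices sum to $M$. Then $\langle b,c\rangle$ means $b\le\neg c$.

Since $\neg e_{M-k}\in E_k$, rounding does not affect comparison with this element. So $\langle bc,e\rangle$ is equivalent to $\langle b,c,e\rangle$. Since one of $k$ and $M-k$ is at most $m$, the same reasoning makes $\langle bc,ef\rangle$ equivalent to $\langle b,c,e,f\rangle$.

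Hence $(bc)e\le\neg f$ is equivalent to the symmetric condition $\langle b,c,e,f\rangle$, which gives associativity. Also $bc\le\neg e$ iff $b\le\neg(ce)$, which gives residuation.

Let $u=(1,\dots,1,u_M)$, where $u_M$ is the least element of $E_M$ above $1$. Then $\langle u,b,c\rangle$ is equivalent to $\langle b,c\rangle$, because the sequences increase and $\neg(b_0c_0)\in E_M$. So $u$ is the unit, and $B$ is classical with $\bot=\neg u$. It is integral if $A$ is.

*The valuation.* Interpret each literal $p$ by $(0,[p],\dots,[p],\top)$. We claim that the value of $\phi$ in $B$ has coordinate $[\phi]$ at every $k$ with $|\phi|\le k\le M-|\phi|$. This is clear for literals, constants, lattice operations and negation.

For the other cases, let $b,c$ be the values of $\phi,\psi$. Put $d=|\phi|+|\psi|$, and let $d\le k\le M-d$. Every term of $(bc)_k$ is at most $[\phi][\psi]$, with equality for $i=|\phi|$. This settles $\otimes$.

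In the nonclassical case let $r=b\multimap c$. Then $r_kb_{|\phi|}\le c_{k+|\phi|}$, so $r_k\le[\phi\multimap\psi]$. Conversely, let $s$ be $0$ below coordinate $d$ and $[\phi\multimap\psi]$ from $d$ on. Then $sb\le c$, so $s\le r$. The other residual is symmetric.

Coordinate $m$ now shows that $F\vdash F'$ fails in $B$. ∎

### 5.2 Lemma 2.2

*Step 1: absorbing the axioms.* Take a new literal $g$ and put $U=g\multimap g$. Let $F^\circ$ result from $F$ by replacing each literal $q$ with $UqU$. Let $F^*$ result by replacing each $q$ with $U\hat qU$. Here $\hat q$ is defined by recursion on rank as the $\&$-conjunction of $q$, $U$, and the formulas
$$U(X')^\circ\multimap Y^*\qquad\text{for all axioms } qX'\vdash Y \text{ of }\Phi .$$
An absent $X'$ is simply omitted. Let $S$ be $W^*\vdash z^*$.

List the literals of $(\Phi,W)$ as $p_0=z,p_1,\dots,p_r$. Obtain $S(p)$ from $S$ by the substitution
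$$g\mapsto p,\qquad p_i\mapsto\bigl(p^{2^i}\multimap p^{2^{i+1}}\bigr)\,\&\,(p\multimap p).$$
All of this takes elementary time.

In any algebra $1\le U=UU$. The elements $a\le U$ with $UaU=a$ form an integral algebra $A_U$. Its unit is $U$, its product and lattice operations are the old ones, and its residuals are the old ones met with $U$.

The values $q^*$ lie in $A_U$. They satisfy $\Phi$, since
$$q^*(X')^*\le U\hat q\,U(X')^\circ\le UY^*=Y^*.$$
If $(\Phi,W)$ has no model, then $W^*\le z^*$. So $S$ and its instance $S(p)$ are valid, which proves (a).

For (b) we use the following observation.

$(**)$ Suppose a valuation satisfies $\Phi$, $U=1$, $p_i\le1$ for all $i$, and $W\not\le z$. Then $S$ fails under it.

Indeed, induction on rank gives $\hat p_i=p_i$.

*Step 2: one literal.* Let $a_i$ be the value of $p_i$ in a sharp model $A$. Thus $a_0=0$ and $a_ia_i=0$. The sequences in $A^{\mathbb N}$ form a complete commutative algebra under convolution, with
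$$(b\multimap c)_m=\bigwedge_n(b_n\multimap c_{m+n}).$$
Call $c$ *closed* if it is increasing and $a_ic_{m+2^i}\le c_m$ whenever $m\ge2^i$.

Closed sequences are stable under all pointwise meets and joins, and $b\multimap c$ is closed whenever $c$ is. So closure is a nucleus [GJKO]. The closed sequences form an algebra $B$ with the same $\multimap$, whose product is the closure of the convolution. Its unit is $(1,1,\dots)$, so it is integral.

Every sequence $(b_0,1,1,\dots)$ is closed. Hence closure preserves coordinate $0$, and $b\mapsto b_0$ preserves $\cdot,\wedge,\vee$.

Let $\pi=(0,1,1,\dots)$. Say that *move $j$* adds $2^j$ to a number that is at least $2^j$. Unfolding the closure shows that $(\pi^n)_m$ is the join of the products $a_{j_1}\cdots a_{j_s}$ over all sequences of moves from $m$ to a number at least $n$.

Put $\tau_i=\pi^{2^i}\multimap\pi^{2^{i+1}}$. Then
$$(\tau_i)_m=(\pi^{2^{i+1}})_{m+2^i}.$$
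On the way from $2^i$ to $2^{i+1}$, only moves $j\le i$ are available. One must either use move $i$ or repeat a move. So $(\tau_i)_0=a_i$. In particular $\tau_0=\pi$.

Under $p=\pi$, the literal $p_i$ receives the value $\tau_i$. The axioms hold at coordinate $0$ because they hold in $A$. They hold at the other coordinates because each has the disjunct $z=\pi$. Coordinate $0$ also shows $W\not\le z$. By $(**)$, $S(p)$ fails in $B$.

*Step 3: classical algebras.* We use Chu's construction [Ba]. Let $B$ be commutative and integral, and let $f\in B$. Let $\mathrm{Ch}(B,f)$ consist of the pairs $(a,b)$ with $ab\le f$. This is a sublattice of $B\times B^{\rm op}$, so it is distributive. It is a classical algebra with $1=(1,f)$, $\bot=(f,1)$, $\neg(a,b)=(b,a)$, and
$$(a,b)(c,d)=\bigl(ac,\ (a\multimap d)\wedge(c\multimap b)\bigr),$$
$$(a,b)\multimap(c,d)=\bigl((a\multimap c)\wedge(d\multimap b),\ ad\bigr).$$

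Adjoin to $B$ a new absorbing least element $o$. Then $\mathrm{Ch}(B\cup\{o\},o)$ is integral. The map $a\mapsto(a,o)$ embeds $B$ in it and preserves $\cdot,\multimap,\wedge,\vee,1$. So $S(p)$ is not in $\mathbf{DMALL_w}$.

In $\mathrm{Ch}(B,\pi)$ we have $\bot^n=(\pi^n,1)$ for $n\ge1$. Under $p=\bot$ we therefore get $U=1$ and $p_i=(\tau_i,\pi)\le1$.

Consider an axiom $X\vdash Y$. It holds in first coordinates by Step 2. The second coordinate of $X$ is at least $\pi$, because $X\le1$. That of $Y$ is at most $\pi$, because $Y\ge z$. So the axiom holds. First coordinates also give $W\not\le z$. By $(**)$, $S(\bot)$ fails. ∎

### 5.3 Lemma 2.3

Using new literals to abbreviate disjunctions, split the axioms so that each has at most two disjuncts. The new sequents are still acyclic and imply the old ones. Every model extends to them.

Let $N$ bound the length of all simple products involved. Put $m(q)=(N+1)^{\operatorname{rank}(q)}$, and extend $m$ additively to simple products. Then $m(Y_i)<m(X)$ for every disjunct $Y_i$ of every axiom $X\vdash Y$. Let $\Delta$ contain $m(W)$ copies of $X\multimap Y$ for each axiom.

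In a commutative algebra, let $h$ be the product of these implications, each taken once. Put $q^*=q\,h^{m(q)}\top$. This lies in the integral algebra $A_\top$, defined as $A_U$ was above. For each axiom,
$$X^*=Xh^{m(X)}\top\le Yh^{m(X)-1}\top\le Y^*.$$
If $(\Phi,W)$ has no commutative model, then
$$Wh^{m(W)}\le W^*\le z^*\le z\top .$$
This proves (a).

In a sharp model, every member of $\Delta$ has value $1=\top$, so the sequent fails. The embedding in Step 3 of Section 5.2 gives (b). ∎

### 5.4 Lemma 4.1

Without exchange, the tokens $4$ and $0$ of slot $2$ are not adjacent. We skip this slot and compare slots $1$ and $3$ directly. Modify the encoding as follows.

- Delete the cells $u.2$, with everything that depends on them.
- For each $u$ of level $k+1$, add a register $\rho(u)$ of level $k$, its *ruler*. It has no labels, but has cells and a ruler like any other register.
- Writing $t_a$ for $t_{u,a}$, put $C_u=t_0\,C_{\rho(u)}\,t_1t_2t_3t_4$.

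Add two families of axioms.

- **A7.** Forbid $t_0\,(l_{(u.1,\ell)}\,\&\,l_{(u.3,\ell')})\,t_4$ whenever $\ell\ne\ell'$.
- **A8.** Forbid $t_0\,l_\gamma\,(e_{\gamma,\alpha}\,\&\,e_{\gamma,\beta})\,t_4$ whenever $\gamma,\alpha,\beta$ are labelled cells of $\rho(u)$, $u.1$, $u.3$ respectively, and $\alpha,\beta$ have different labels.

The resulting theory $\Phi'$ is acyclic and of elementary size. Let $W'$ be the new $C_{\rm root}$.

*From a model to a solution.* The proof of Theorem 4.1(a) applies once we find a walk in each core $x$ of a register $u$ of level $k+1$. We may use its items (1)–(4) at levels up to $k$.

To slots $0,1,3,4$ assign the following blocks of consecutive factors of $C_u$:
$$t_0C_{\rho(u)}t_1,\qquad t_2t_3,\qquad t_1t_2,\qquad t_3t_4.$$
We maintain a point $m$ containing the current block, such that replacing the block by $m$ in $C_u$ gives a filter contained in $x$. By A1 and integrality, $m$ contains an instance of the corresponding cell.

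In the steps $3\to4$, $4\to0$ and $0\to1$ the two blocks are disjoint. We prime the new block and restore the old one, as in Lemma 3.2. The new instance follows the old one.

For the step $1\to3$ we have $t_0C_{\rho(u)}t_1mt_4\subseteq x$. Priming gives a point $s\supseteq t_1m$ with $t_0C_{\rho(u)}st_4\subseteq x$. Since $t_1t_2t_3\in s$, there is a point $m'\ni t_1t_2$ with $m't_3\subseteq s$. This restores the invariant.

Let $I\subseteq m$ and $I'\subseteq m'$ be the instances of $u.1$ and $u.3$. Both lie in $s$, so A7 makes their labels equal. If $k=0$, they are twins.

If $k\ge1$, prime $C_{\rho(u)}$ to a core $y$ with $t_0yst_4\subseteq x$. Fix $i<n_{k-1}$ and write $y[i]=l_\gamma y'r_\gamma$. Priming gives a point $q\supseteq y'r_\gamma s$ with $t_0l_\gamma qt_4\subseteq x$.

Let $\alpha,\beta$ be the labelled registers of the $i$-th digits of $I$ and $I'$. These digits lie in $s$ and have value $i$. Item (3) therefore puts both $e_{\gamma,\alpha}$ and $e_{\gamma,\beta}$ in $q$. By A8, their labels agree. So $I$ and $I'$ are twins, and we have a walk.

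*From a solution to a sharp model.* Repeat the proof of Theorem 4.1(b) with three changes:

- use the increments $\delta_1=\delta_2=0$ and $\delta_3=\delta_4=\delta_0=1$;
- omit R1 for slot $2$;
- whenever $u$ is created, also create $\rho(u),\rho(\rho(u)),\dots$ with value $0$, supplying their full dials.

Axioms A5 and A6 now occur only for $j\in\{3,4,0\}$, where the increment is still $1$. So Steps 1–4 go through. It remains to show that the left sides of A7 and A8 denote $0$.

Suppose one of them does not. By (1), some $s\in\Omega$ is a composite of tokens $0$ and $4$ of $u$, a state $m$ lying in both conjuncts, and, for A8, an atom of $l_\gamma$. Fix a run to $s$. It has already created $u$ and, for A8, the register of $\gamma$.

The state $m$ reaches an atom of each conjunct. By Step 3, these two sequences of steps lift to two extensions of our run. The first extended run creates $u.1$ and the second creates $u.3$. No run creates both, since both consume token $2$ of $u$. So neither was created before $s$.

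Consequently, the two slot pieces are taken from the piece of $D_{u,v(u)}$ in $m$. That piece contains tokens $1,2,3$ and omits $0$ and $4$, so it is $(\{1,2,3\},\varphi)$ for some $\varphi$. The two cells receive the values $\varphi(1)$ and $\varphi(3)$. These are equal, because $\delta_1+\delta_2=0$.

Both cells therefore have the label $\ell_k(\varphi(1),v(u))$, which rules out A7. For A8, let $i$ be the value of the register of $\gamma$. The marks $e_{\gamma,\alpha}$ and $e_{\gamma,\beta}$ force $\alpha$ and $\beta$ to have value $i$ in their respective runs. Both then have the label $\ell_{k-1}(i,\varphi(1))$, which rules out A8. ∎
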